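\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{Ider}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcounter{num}[subsection]
\renewcommand{\thenum}{(\thesubsection.\arabic{num})}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{num}\noindent{\sc\thenum\ #1.}\ \it}{\par\medskip}
\newenvironment{pf}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\par\medskip}
\newcommand{\para}{\par\medskip\refstepcounter{num}\noindent{\sc\thenum}\ }

\title{On descent and base change for the modules of $m$-integrable derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely presented algebra over an arbitrary commutative ring $k$, and let $m$ be a positive integer. Narv\'aez Macarro proved that the $m$-integrability of a $k$-derivation of $A$, in the sense of Hasse--Schmidt, can be tested on the local rings of $A$. We prove that it can be tested on any flat cover which is separable at the primes $p\leq\sqrt m$. Here separability at $p$ means that the relative Frobenius modulo $p$ is universally injective; over a noetherian ring it means that the fibres of characteristic $p$ are geometrically reduced. This applies to \'etale and smooth covers and to completions of excellent local rings, and the bound $\sqrt m$ is optimal. We also prove that the modules $\Ider_k(A;m)$ commute with a base change $k\to k'$, for all such $A$, if and only if $k'$ is flat and separable at the primes $p\leq m$. Finally, we show that even Zariski descent fails for $m=\infty$, and also for algebras which are only finitely generated.
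\end{abstract}

\section*{Introduction}

A vector field on an affine scheme $X=\Spec A$ over a ring $k$ is a section of the scheme of $1$-jets of $X$. To integrate it up to order $m$ is to lift it to a section of the scheme of $m$-jets. In algebraic terms, a derivation $\delta\in\Der_k(A)$ is {\em $m$-integrable} if there is a $k$-algebra map
$$A\to A[[t]]/(t^{m+1}),\qquad a\mapsto a+\delta(a)t+\cdots,$$
that is, a Hasse--Schmidt derivation of length $m$ starting with $\delta$. For $m=\infty$ one uses $A[[t]]$ (see \cite{Mat}). These derivations form an $A$-module $\Ider_k(A;m)$. It can be smaller than $\Der_k(A)$ when $X$ is singular and some prime number is not invertible in $A$.

One would like to look for such a lifting on a cover of $X$. For an $A$-algebra $B$, the same definition with $B[[t]]/(t^{m+1})$ as target gives a subset $\Ider_k(A,B;m)$ of $\Der_k(A,B)$. If $\delta$ becomes $m$-integrable on a cover, is it $m$-integrable? The equations to be solved are not linear, so faithfully flat descent of modules does not answer this.

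The main theorem of Narv\'aez Macarro \cite[(2.3.5), (2.3.6)]{Nar} deals with localizations. For $A$ finitely presented and $m$ finite, $\Ider_k(A;m)$ commutes with localization, and $\delta$ is $m$-integrable as soon as it is so at each maximal ideal. The same paper asks what happens under completion (Question (3.6.7)), and leaves open whether $\infty$-integrability is local. Tirado Hern\'andez \cite{Tir2} proved that, for finitely generated $A$, these modules commute with two kinds of base change $k\to k'$: polynomial algebras, and separable algebras over a field of positive characteristic. She also showed that base change can fail. Miyamoto \cite{Miy2} proved that the chain of the $\Ider_k(A;m)$ is stationary when $A$ is essentially of finite type over an algebraically closed field, and deduced the localization theorem for $m=\infty$ in that case.

Here we work over an arbitrary ring $k$, and we replace localizations by general flat maps. We call a flat algebra {\em separable at a prime $p$} if its relative Frobenius modulo $p$ is universally injective. Localizations and smooth algebras are separable at all primes. Over a noetherian ring the condition says that the fibres of characteristic $p$ are geometrically reduced. Our finiteness hypothesis is the following.
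\begin{itemize}
\item[(F)] Either $A$ is a localization of a finitely presented $k$-algebra, or $A$ is noetherian and $\Omega_{A/k}$ is a finitely generated module.
\end{itemize}
We obtain three results, in which $m$ is a positive integer.
\smallskip

\noindent (I) {\em Descent.} If $A$ satisfies (F), then $m$-integrability can be tested on any flat cover which is separable at the primes $p$ with $p^2\leq m$ (Theorem \ref{th:descent}). So it is local for the \'etale and the smooth topologies, and for $m\leq3$ it is local for the fpqc topology. It also descends from the completion of an excellent local ring satisfying (F). The hypothesis on the cover is sharp. Along an inseparable extension of the base field, descent holds exactly for $m<p^2$. Along an arbitrary algebra $k'$ over a base field $k$, it holds for all $m$ if and only if some residue field of $k'$ is separable over $k$ (Theorem \ref{th:field}).
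\smallskip

\noindent (II) {\em Base change.} If $A$ satisfies (F), and $B$ is a flat $A$-algebra which is separable at the primes $p\leq m$, then
$$B\otimes_A\Ider_k(A;m)\xrightarrow{\ \sim\ }\Ider_k(A,B;m)$$
(Theorem \ref{th:main}, where (F) is replaced by two weaker linear conditions). The modules $\Ider_k(A;m)$ commute with a ring map $k\to k'$ for all finitely presented $A$ {\em if and only if} $k'$ is flat over $k$ and separable at the primes $p\leq m$ (Theorem \ref{th:iff}).
\smallskip

\noindent (III) {\em Limits of locality.} There is a finite free algebra with a derivation which is $\infty$-integrable on both members of a Zariski cover, but is not $\infty$-integrable. So the theorem of \cite{Nar}, in the generality in which it is stated, is false for $m=\infty$. It is also false for finite $m$ if $A$ is only assumed to be finitely generated. On the other hand, descent and base change do extend to $m=\infty$ whenever the chain of the $\Ider_k(A;m)$ is stationary (Corollary \ref{cor:infty}).
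\smallskip

The proofs use the obstructions to extending a Hasse--Schmidt derivation, an idea which goes back to Gerstenhaber \cite{Ger} (see also \cite{BR}). The groups $O_n$ below, and their relation with the quotients $\Ider_k(A;n-1)/\Ider_k(A;n)$, were studied by Miyamoto over algebraically closed fields (\cite{Miy1}, \cite[\S2]{Miy2}). In characteristic $p$, Tirado Hern\'andez \cite[Theorems 4.1 and 3.14]{Tir1} proved that these quotients vanish unless $n$ is a power of $p$, and established the integrability of the first non-zero component of a Hasse--Schmidt derivation (see also \cite{NT}). We prove the versions of these facts that we need over any ring. The new point is to control the obstructions with values in $B$. The $O_n$ are not submodules of the module which contains them, so flatness alone does not suffice. Proposition \ref{prop:chain} shows that separability does, even in mixed characteristic.

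Section 1 sets up the obstructions and proves the results on separable algebras. Section 2 contains the proofs of (II) and (I), in this order. Section 3 gives the counterexamples and ends with two questions which we have not been able to settle.

\section{Notations and preliminaries}

\subsection{Notations}

\noindent -) All rings are commutative and $p$ is a prime number. We fix a ring $k$ and a $k$-algebra $A$. The letter $B$ stands for an $A$-algebra, with structure map $\iota$. Unadorned tensor products are over $A$.
\smallskip

\noindent -) $B_m=B[t]/(t^{m+1})$ for $m\geq0$, and $B_\infty=B[[t]]$.
\smallskip

\noindent -) $\HS_k(A,B;m)$ is the set of $k$-algebra maps $\phi=\sum\phi_it^i:A\to B_m$ with $\phi_0=\iota$. Such a $\phi$ has {\em length} $m$, and is an {\em $m$-integral} of the derivation $\phi_1$. It has {\em order $\geq i$} if $\phi\equiv\iota\bmod t^i$. The set of all the $\phi_1$ is $\Ider_k(A,B;m)$.
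\smallskip

\noindent -) For $B=A$ we write $\HS_k(A;m)$ and $\Ider_k(A;m)$. The first is a group, with $(D\circ E)_l=\sum_{i+j=l}D_i\circ E_j$.
\smallskip

\noindent -) For a submodule $L\subset\Der_k(A)$, $B\cdot L$ is the image of $B\otimes L$ in $\Der_k(A,B)$.

\subsection{Obstructions}

Write $A=R/I$, where $R$ is a polynomial $k$-algebra in any number of variables. For an $A$-module $M$ put
$$T(M)=\coker\big(\Der_k(R,M)\to\Hom_R(I,M)\big).$$
This is the first Andr\'e--Quillen cohomology module. It does not depend on the presentation, and if $A$ is a localization of $A_0$, it can be computed from a presentation of $A_0$ (see \cite{And}).

\para Let $1\leq e\leq n$, and let $\phi\in\HS_k(A,B;n-1)$ have order $\geq e$. Lift it to a $k$-algebra map $\widetilde\phi:R\to B[t]/(t^{n+e})$. This map sends $I$ into the square-zero ideal $\bigoplus_{n\leq h<n+e}Bt^h$, on which $R$ acts through $\iota$. The coefficients of $\widetilde\phi|_I$ therefore define classes
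$$o_h(\phi)\in T(B),\qquad n\leq h<n+e.$$
Two liftings differ by a derivation of $R$, so these classes only depend on $\phi$. They vanish for $\phi=\iota$. Taking $e=1$, we see that $o_n(\phi)$ is always defined, and that it vanishes if and only if $\phi$ extends to length $n$.

\para\label{action} Let $\phi\in\HS_k(A,B;n-1)$ and $E\in\HS_k(A;d-1)$, with $d\geq2$. Let $\beta\in tB[t]$ satisfy $\beta^d\in t^nB[t]$. We define $\phi*E(\beta)\in\HS_k(A,B;n-1)$ by
$$a\mapsto\sum_{r<d}\phi(E_r(a))\,\beta^r.$$
It is the composition of $E$ with the ring map $A_{d-1}\to B_{n-1}$ which is $\phi$ on $A$ and sends $t$ to $\beta$. Repeated operations are read from left to right. For $B=A$ and $d=n$ we have $D*E(t)=D\circ E$.

If $\phi$ has order $\geq i$, with $i<n$, then so has $\phi*E(bt^i)$, and its $i$-th component is $\phi_i+bE_1$. The elements $\iota*E^1(b_1t)*\cdots*E^s(b_st)$, which also make sense in infinite length, show that
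\begin{equation}\label{eq:easy}
B\cdot\Ider_k(A;m)\subset\Ider_k(A,B;m),\qquad 1\leq m\leq\infty.
\end{equation}

\begin{stat}{Lemma}\label{lem:add}
In the situation of \ref{action}, assume that $\phi$ has order $\geq e$ and that $\beta\in t^eB[t]$, where $1\leq e\leq n$. Then, in $T(B)[t]/(t^{n+e})$,
$$\sum_h o_h\big(\phi*E(\beta)\big)t^h=\sum_h o_h(\phi)t^h+\beta^d\,o_d(E).$$
\end{stat}

\begin{pf}
By lifting the images of the variables, choose $\widetilde E\in\HS_k(R;d)$ whose truncation to length $d-1$ induces $E$. Then $\widetilde E_r(I)\subset I$ for $r<d$, and the map $I\to A$ induced by $\widetilde E_d$ represents $o_d(E)$. Since $t^{n+e}$ divides $\beta^{d+1}$, the formula
$$f\mapsto\sum_{r\leq d}\widetilde\phi(\widetilde E_r(f))\beta^r$$
defines a $k$-algebra map $R\to B[t]/(t^{n+e})$ lifting $\phi*E(\beta)$. Take $f\in I$. The term $r=0$ is $\widetilde\phi(f)$. The terms with $0<r<d$ are multiples of $t^n\beta$, so they vanish. The last term is $\iota(\widetilde E_d(f)\bmod I)\beta^d$, because $\phi$ has order $\geq e$ and $t^n$ divides $\beta^d$.
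\end{pf}

\para\label{On} Put $O_1=0$ and $O_n=o_n(\HS_k(A;n-1))\subset T(A)$ for $n\geq2$. The lemma, with $\beta=t$, shows that $o_n$ is a group homomorphism, so $O_n$ is a subgroup. With $\phi=\iota$ and $\beta=at$ or $\beta=t^{n/d}$, it gives
$$a^nO_n\subset O_n\quad(a\in A),\qquad O_d\subset O_n\quad(d\mid n).$$
We denote by $O'_n$ the sum of the $O_d$ with $d\mid n$ and $d<n$.

\subsection{Admissible algebras}

Hypothesis (F) will only be used through the following linear conditions.

\begin{stat}{Definition}
An $A$-algebra $B$ is {\em admissible} if it is flat, the map $B\otimes\Der_k(A)\to\Der_k(A,B)$ is bijective, and the map $B\otimes T(A)\to T(B)$ is injective.
\end{stat}

\begin{stat}{Lemma}\label{lem:adm}
1) If $A$ satisfies {\rm(F)}, every flat $A$-algebra is admissible.

\noindent 2) If $B$ is a projective $A$-module, and one of the $A$-modules $B$, $\Omega_{A/k}$ is finitely generated, then $B$ is admissible.
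\end{stat}

\begin{pf}
1) Suppose that $A$ is a localization of $k[x_1,\dots,x_d]/(f_1,\dots,f_u)$. Then $\Der_k(A,M)$ is the kernel of the Jacobian map $M^d\to M^u$, and $T(M)$ embeds naturally in its cokernel. The claim follows by flatness.

Suppose now that $A$ is noetherian and $\Omega_{A/k}$ is finitely generated. With $H=\ker(I/I^2\to A\otimes_R\Omega_{R/k})$, there is a natural exact sequence
$$0\to\Ext^1_A(\Omega_{A/k},M)\to T(M)\to\Hom_A(H,M).$$
The functors $\Hom_A(\Omega_{A/k},-)$ and $\Ext^1_A(\Omega_{A/k},-)$ commute with tensoring by $B$. A set $J$ of generators of $H$ embeds $\Hom_A(H,M)$ in $M^J$. So it is enough to see that $B\otimes A^J\to B^J$ is injective.

Any element of $B\otimes A^J$ lies in $B\otimes L$, where $L$ is the image of some map $A^r\to A^J$. A primary decomposition of $0$ embeds $A$ in an artinian ring $Q$. By the descending chain condition, the induced map $Q^r\to Q^J$ has the same kernel as $Q^r\to Q^{J_0}$ for some finite $J_0\subset J$. Hence $L\to A^{J_0}$ is injective, and so is $B\otimes L\to B^{J_0}$.

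2) Both maps are defined and natural for any $A$-module in place of $B$. So it suffices to treat a free module $A^{(J)}$, with $J$ finite or $\Omega_{A/k}$ finitely generated. The assertion on derivations is then clear. The projections $A^{(J)}\to A$ show that $T(A)^{(J)}\to T(A^{(J)})$ is injective.
\end{pf}

\subsection{Separable algebras and $p$-chains}

For an $A$-module $M$ with $pM=0$, let $F_*M$ be the group $M$ with $a\in A$ acting as $a^p$. There is an additive map
$$\theta_M:B\otimes F_*M\to B\otimes M,\qquad b\otimes x\mapsto b^p\otimes x.$$
The map $\theta_{A/pA}$ is the relative Frobenius of $B/pB$ over $A/pA$, and $\theta_M$ is obtained by tensoring it with $M$.

\begin{stat}{Definition}
A flat $A$-algebra $B$ is {\em separable at $p$} if $\theta_M$ is injective for every $A$-module $M$ with $pM=0$. An $A$-algebra is {\em $m$-separable} if it is flat and separable at every prime $p\leq m$.
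\end{stat}

For maps of noetherian rings, part 3) of the next lemma is due to Dumitrescu \cite{Dum}.

\begin{stat}{Lemma}\label{lem:sep}
1) Separability at $p$ is stable under base change.

\noindent 2) Localizations, smooth algebras, and flat algebras in which $p$ is invertible are separable at $p$.

\noindent 3) If $A$ is noetherian, a flat $A$-algebra $B$ is separable at $p$ if and only if $B\otimes\kappa(\mathfrak p)$ is geometrically reduced over $\kappa(\mathfrak p)$ for every prime ideal $\mathfrak p\ni p$.
\end{stat}

\begin{pf}
1) If $M$ is a module over an $A$-algebra $A'$, the map $\theta_M$ is the same for $A\to B$ and for $A'\to B\otimes A'$.

2) In the first two cases the relative Frobenius is faithfully flat, hence universally injective. In the last one the source of $\theta_M$ is zero.

3) For $M=\kappa=\kappa(\mathfrak p)$, the map $\theta_M$ is the $p$-th power map from $(B\otimes\kappa)\otimes_\kappa\kappa^{1/p}$ to its subring $B\otimes\kappa$. It is injective exactly when its source is reduced, that is, when $B\otimes\kappa$ is geometrically reduced. By flatness, the injectivity of $\theta_M$ passes to submodules, extensions and filtered colimits. Every $A/pA$-module is obtained from the $\kappa(\mathfrak p)$ by these operations.
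\end{pf}

\begin{stat}{Definition}
A {\em $p$-chain} in an $A$-module $M$ is a sequence of subgroups $0=N_0\subset N_1\subset\cdots\subset N_r\subset M$ such that $a^{p^j}N_j\subset N_j$ and $pN_j\subset N_{j-1}$ for all $a\in A$ and $1\leq j\leq r$.
\end{stat}

Given a $p$-chain, let $N_j^B\subset B\otimes M$ be the subgroup generated by the $b^{p^e}\otimes x$ with $b\in B$, $e\leq j$ and $x\in N_e$. Then $N_j^A=N_j$ and $pN_j^B\subset N_{j-1}^B$.

For $x\in N_j$, the map $b\mapsto b^{p^j}\otimes x$ is additive modulo $N_{j-1}^B$. Indeed, if $0<i<p^j$ has $p$-adic valuation $e$, then $p^{j-e}$ divides $\binom{p^j}{i}$. So $\binom{p^j}{i}x\in N_e$, while $b^ic^{p^j-i}$ is a $p^e$-th power for all $b,c\in B$. It follows that $G_j=N_j/N_{j-1}$ is an $A$-module for the action $a\cdot[x]=[a^{p^j}x]$, and that there are surjective additive maps
$$\gamma_j:B\otimes G_j\to N_j^B/N_{j-1}^B,\qquad b\otimes[x]\mapsto[b^{p^j}\otimes x].$$

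\begin{stat}{Proposition}\label{prop:chain}
If $B$ is flat and separable at $p$, the maps $\gamma_j$ are bijective for every $p$-chain.
\end{stat}

\begin{pf}
Assume first that $pM=0$. We use induction on $j$, for all such $M$ at once. The module $G_1=N_1$ is a submodule of $F_*M$, and $\gamma_1$ is the restriction of $\theta_M$ to $B\otimes N_1$. So $\gamma_1$ is injective. For $j\geq2$, consider the $p$-chain $\overline N_e=N_{e+1}/N_1$ in $\overline M=(F_*M)/N_1$. Its quotients are $\overline G_e=G_{e+1}$, as $A$-modules. Since $\theta_M$ is injective and maps $B\otimes N_1$ onto $N_1^B$, it induces an injection
$$B\otimes\overline M\to(B\otimes M)/N_1^B,$$
which maps $\overline N{}^B_e$ onto $N^B_{e+1}/N_1^B$. This identifies $\gamma_j$ with $\overline\gamma_{j-1}$, which is injective by induction.

In general $p^rN_r=0$. By flatness we may replace $M$ by the submodule generated by $N_r$. So it is enough to prove the proposition for modules killed by $p^h$, by induction on $h$. Put $M'=pM$ and $M''=M/pM$. Let $N'_j=N_j\cap M'$, and let $N''_j$ be the image of $N_j$ in $M''$. These are $p$-chains, and we may assume that their maps $\gamma'_j$, $\gamma''_j$ are injective. We have exact sequences of $A$-modules $0\to G'_j\to G_j\to G''_j\to0$, which remain exact after tensoring with $B$. We claim that
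\begin{equation}\label{eq:cap}
N_j^B\cap(B\otimes M')=N'^B_j.
\end{equation}
This is clear for $j=0$. Let $y$ belong to the left hand side, and write its class as $\gamma_j(\xi)$. Since $y$ maps to zero in $B\otimes M''$ and $\gamma''_j$ is injective, $\xi$ lies in $B\otimes G'_j$. So there is $y'\in N'^B_j$ with $y-y'\in N^B_{j-1}\cap(B\otimes M')$, and (\ref{eq:cap}) follows by induction on $j$.

Now let $\gamma_j(\xi)=0$. As before, $\xi\in B\otimes G'_j$. A representative of $\gamma'_j(\xi)$ lies in $N^B_{j-1}\cap(B\otimes M')=N'^B_{j-1}$. Hence $\gamma'_j(\xi)=0$ and $\xi=0$.
\end{pf}

\section{Integrability}

\subsection{Leading components and obstruction groups}

In this subsection $A$ is an arbitrary $k$-algebra. For an $A$-algebra $B$ and an integer $q\geq1$, consider the following property.
\begin{itemize}
\item[$(S_q)$] For all $1\leq l\leq q$ and $i\geq1$, every $\phi\in\HS_k(A,B;li)$ of order $\geq i$ satisfies $\phi_i\in B\cdot\Ider_k(A;l)$.
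\end{itemize}
The case $i=1$ is the one we want, but the induction on $q$ needs all values of $i$. We first draw two consequences of $(S_{q-1})$, for $q\geq2$.

\begin{stat}{Lemma}\label{lem:dec}
Assume that $B$ satisfies $(S_{q-1})$. Let $\phi\in\HS_k(A,B;n-1)$ have order $\geq i$, where $n\leq qi$, and let $1\leq e\leq\min(i,n)$. Then, for $n\leq h<n+e$, the class $o_h(\phi)$ is a finite sum of elements
$$b^do,\qquad\text{with } b\in B,\quad o\in O_d,\quad d\mid h,\quad d\leq h/i.$$
\end{stat}

\begin{pf}
We fix $n$ and $e$ and use descending induction on $i$. If $i\geq n$, then $\phi=\iota$ and $o_h(\phi)=0$. Otherwise let $d=\lceil n/i\rceil$, so that $2\leq d\leq q$ and $(d-1)i\leq n-1$. Applying $(S_{q-1})$ to a truncation of $\phi$, we can write $-\phi_i=\sum_{j=1}^sb_jE^j_1$ with $E^j\in\HS_k(A;d-1)$. Then
$$\psi=\phi*E^1(b_1t^i)*\cdots*E^s(b_st^i)$$
has order $\geq i+1$, and the induction hypothesis applies to it. By Lemma \ref{lem:add}, the difference $o_h(\psi)-o_h(\phi)$ is $\sum_jb_j^do_d(E^j)$ if $h=di$, and zero otherwise.
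\end{pf}

\begin{stat}{Proposition}\label{prop:O}
Assume that $B=A$ satisfies $(S_{q-1})$.
\begin{enumerate}
\item[1)] We have $qO_q=0$. If $q=\prod p^{r_p}$, then $O_q=\sum_pO_{p^{r_p}}$. If $q$ is a power of $p$, then $pO_q\subset O_{q/p}$.
\item[2)] The rule $\omega_q(E_1)=[o_q(E)]$, for $E\in\HS_k(A;q-1)$, defines an exact sequence of groups
$$0\to\Ider_k(A;q)\to\Ider_k(A;q-1)\xrightarrow{\ \omega_q\ }O_q/O'_q\to0,$$
and $\omega_q(a\delta)=a^q\omega_q(\delta)$.
\end{enumerate}
In particular, $\Ider_k(A;q-1)/\Ider_k(A;q)$ is zero if $q$ is not a prime power, and is killed by $p$ if $q$ is a power of $p$.
\end{stat}

\begin{pf}
1) We first show that
\begin{equation}\label{eq:binom}
\binom qjO_q\subset O_j\qquad\text{for }0<j<q.
\end{equation}
Let $E\in\HS_k(A;q-1)$, $e=q!$ and $n=eq$, and put
$$\phi=\iota*E(t^e+t^{e+1})*E^{-1}(t^e)*E^{-1}(t^{e+1})\in\HS_k(A;n-1).$$
Modulo $t^{2e}$, the three operations add $(t^e+t^{e+1})E_1$, $-t^eE_1$ and $-t^{e+1}E_1$. So $\phi$ has order $\geq2e$. By Lemma \ref{lem:add},
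$$\sum_ho_h(\phi)t^h\equiv t^n\big((1+t)^q-1-t^q\big)o_q(E)\mod t^{n+e}.$$
Since $j<q\leq e$, this gives $o_{n+j}(\phi)=\binom qjo_q(E)$. By Lemma \ref{lem:dec}, this class lies in the sum of the $O_d$ with $d\mid n+j$ and $d\leq(n+j)/(2e)\leq q$. Such a $d$ divides $q!$, hence $n$, hence $j$. Thus $O_d\subset O_j$, and (\ref{eq:binom}) is proved.

Taking $j=1$ gives $qO_q=0$. If $q$ is not a prime power, the group $O_q/\sum_pO_{p^{r_p}}$ is killed by $q$ and, for each $p\mid q$, by $\binom q{p^{r_p}}$, which is prime to $p$. So it is zero. If $q$ is a power of $p$, the greatest common divisor of $q$ and $\binom q{q/p}$ is $p$, whence $pO_q\subset O_{q/p}$.

2) If $E_1=0$, then $o_q(E)\in O'_q$, by Lemma \ref{lem:dec} with $n=q$, $i=2$, $e=1$. Since $o_q$ is a homomorphism, $\omega_q$ is well defined, additive and surjective, and it vanishes on $\Ider_k(A;q)$. The formula for $\omega_q(a\delta)$ comes from the integral $\iota*E(at)$.

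Suppose that $\omega_q(E_1)=0$. Write $-o_q(E)=\sum o_d(F^d)$, where $d\mid q$, $1<d<q$ and $F^d\in\HS_k(A;d-1)$. The operations $*F^d(t^{q/d})$ do not change $E_1$, and together they make the obstruction zero. So $E_1$ is $q$-integrable.
\end{pf}

\subsection{Behaviour of integrability under base change}

\begin{stat}{Theorem}\label{th:main}
Let $A$ be any $k$-algebra, $m\geq1$ an integer and $B$ an admissible $m$-separable $A$-algebra. Then $B$ satisfies $(S_m)$, and the canonical map
$$B\otimes\Ider_k(A;m)\to\Ider_k(A,B;m)$$
is bijective. If $A$ satisfies {\rm(F)}, this holds for every $m$-separable $A$-algebra.
\end{stat}

\begin{pf}
The map is defined by (\ref{eq:easy}), and is injective because $B$ is admissible. Its surjectivity follows from $(S_m)$, and the last sentence from Lemma \ref{lem:adm}.

We prove by induction on $q$ that every admissible $q$-separable algebra $B$ satisfies $(S_q)$. For $q=1$, the component $\phi_i$ is a derivation, so it lies in $B\cdot\Der_k(A)$. Let $q\geq2$. By induction both $A$ and $B$ satisfy $(S_{q-1})$. In particular Proposition \ref{prop:O} holds for all the integers from $2$ to $q$.

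Let $n=qi$, and let $\phi\in\HS_k(A,B;n)$ have order $\geq i$. By $(S_{q-1})$ we can write
$$-\phi_i=\sum_{j=1}^sb_jE_1^j,\qquad b_j\in B,\quad E^j\in\HS_k(A;q-1).$$
If $q$ is not a prime power, the $E_1^j$ are $q$-integrable and we are done. So let $q=p^r$. By \ref{On} and Proposition \ref{prop:O}, the groups $N_e=O_{p^e}$, $0\leq e\leq r$, form a $p$-chain in $T(A)$. Moreover $\omega_q:\Ider_k(A;q-1)\to G_r$ is $A$-linear, with kernel $\Ider_k(A;q)$.

Let $\phi'$ be the truncation of $\phi$ to length $n-1$, so that $o_n(\phi')=0$. The element $\psi=\phi'*E^1(b_1t^i)*\cdots*E^s(b_st^i)$ has order $\geq i+1$. By Lemma \ref{lem:add}, $o_n(\psi)$ is the image of
$$y=\sum_jb_j^q\otimes o_q(E^j)\in N_r^B\subset B\otimes T(A).$$
By Lemma \ref{lem:dec} and the injectivity of $B\otimes T(A)\to T(B)$, the element $y$ is a sum of terms $b^d\otimes o$ with $o\in O_d$ and $d<q$.

Write such a $d$ as $p^ed'$ with $p\nmid d'$; then $e<r$. Proposition \ref{prop:O}, 1) gives $d'O_d\subset O_{p^e}$, so $d'(b^d\otimes o)\in N^B_{r-1}$. Therefore $cy\in N^B_{r-1}$ for some integer $c$ prime to $p$. As $py\in N^B_{r-1}$ too, we get $y\in N^B_{r-1}$. In other words,
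$$\gamma_r\Big(\sum_jb_j\otimes\omega_q(E_1^j)\Big)=0.$$
Since $p\leq q$, the algebra $B$ is separable at $p$, and $\gamma_r$ is injective by Proposition \ref{prop:chain}. So $\sum_jb_j\otimes E^j_1$ lies in the kernel of $1\otimes\omega_q$. By flatness this kernel is $B\otimes\Ider_k(A;q)$, which proves $(S_q)$.
\end{pf}

Taking $B=A$, we see that the conclusions of Proposition \ref{prop:O} hold for every $k$-algebra and every $q\geq2$.

\para\label{origin} In the converse statements and in the examples we shall use the following remark. Let $A=k[x_1,\dots,x_d]/I$, where the elements of $I$ have no constant term. If we compose an $m$-integral of $\delta\in\Der_k(A)$ with the evaluation $x=0$, we obtain elements
$$u_j(t)=\delta(x_j)(0)\,t+\cdots\in k_m$$
which satisfy all the equations in $I$. We call this {\em evaluating the integral at the origin}.

\begin{stat}{Theorem}\label{th:iff}
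Let $k\to k'$ be a ring map and $m\geq1$ an integer. For a $k$-algebra $A$ put $A'=k'\otimes_kA$, and consider the base change map
$$k'\otimes_k\Ider_k(A;m)\to\Ider_{k'}(A';m).$$
These conditions are equivalent:
\begin{enumerate}
\item[(a)] $k'$ is $m$-separable over $k$.
\item[(b)] The map is bijective for every $A$ satisfying {\rm(F)}.
\item[(c)] The map is surjective for every finitely presented $A$.
\end{enumerate}
\end{stat}

\begin{pf}
We have $\HS_{k'}(A';m)=\HS_k(A,A';m)$. So (a) implies (b), by Lemma \ref{lem:sep}, 1) and Theorem \ref{th:main}. Clearly (b) implies (c). Assume (c).

Let $\sum c_jb_j=0$ be a relation with $c_j\in k$ and $b_j\in k'$, and take $A=k[x]/(\sum c_jx_j)$. The derivation $x_j\mapsto b_j$ of $A'$ has the integral $x_j\mapsto x_j+b_jt$. So it is of the form $\sum_\nu\beta_\nu\delta_\nu$, with $\beta_\nu\in k'$ and $\delta_\nu\in\Der_k(A)$. Put $v_{\nu j}=\delta_\nu(x_j)(0)$. Then $b_j=\sum_\nu\beta_\nu v_{\nu j}$ and $\sum_jc_jv_{\nu j}=0$. By the equational criterion, $k'$ is flat.

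Let now $p\leq m$ and $\bar k=k/pk$. Passing to filtered colimits, it is enough to show that $\theta_M$ is injective when $M$ is the cokernel of a matrix $P:\bar k^s\to\bar k^u$. Let $z=\sum_jb_j\otimes[c_j]$ be in its kernel, with $b_j\in k'/pk'$ and $c_j\in\bar k^u$. Then $\sum_jb_j^pc_j=Pw$ for some $w\in(k'/pk')^s$. Take variables $x_j$ and $y=(y_1,\dots,y_s)$, and the finitely presented $k$-algebra
$$A=\bar k[x,y]\Big/\Big(\text{entries of }\sum_jx_j^pc_j-Py\Big).$$
The substitution $x_j\mapsto x_j+b_jt$, $y\mapsto y+wt^p$ is a Hasse--Schmidt derivation of $A'$. As above, $b_j=\sum_\nu\beta_\nu v_{\nu j}$ with $v_{\nu j}=\delta_\nu(x_j)(0)\in\bar k$, where now $\delta_\nu\in\Ider_k(A;m)$. Evaluate an $m$-integral of $\delta_\nu$ at the origin and take the coefficient of $t^p$ in the equations. This gives $\sum_jv_{\nu j}^p[c_j]=0$ in $M$. Hence, in $k'\otimes_kF_*M$,
$$z=\sum_\nu\beta_\nu\otimes\sum_jv_{\nu j}^p[c_j]=0.$$
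\end{pf}

If $k'$ is $m$-separable and projective as a $k$-module, Lemma \ref{lem:adm}, 2) and Theorem \ref{th:main} show that the base change map is bijective for every finitely generated $A$. This includes both cases treated in \cite{Tir2}.

\subsection{Descent of integrability}

A {\em flat cover} of $A$ is a family of flat $A$-algebras $B_\lambda$ such that every maximal ideal of $A$ lies under a prime of some $B_\lambda$. If $x$ is an element of an $A$-module $M$ and $1\otimes x=0$ in every $B_\lambda\otimes M$, then $x=0$. Indeed, $B_\lambda\otimes A/\operatorname{ann}(x)=0$ for all $\lambda$, so no maximal ideal contains $\operatorname{ann}(x)$.

\begin{stat}{Theorem}\label{th:descent}
Assume that $A$ satisfies {\rm(F)}. Let $m\geq1$ be an integer, and let $(B_\lambda)$ be a flat cover of $A$ whose members are separable at every prime $p$ with $p^2\leq m$. Then $\delta\in\Der_k(A)$ is $m$-integrable if and only if its image in $\Der_k(A,B_\lambda)$ belongs to $\Ider_k(A,B_\lambda;m)$ for every $\lambda$.
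\end{stat}

\begin{pf}
The condition is clearly necessary. Assume that it holds, and that $\delta$ has a $(q-1)$-integral $E$, where $2\leq q\leq m$. We show that $\delta$ is $q$-integrable. By Proposition \ref{prop:O} we may assume that $q=p^r$. Put $B'_\lambda=B_\lambda\otimes_\ZZ\ZZ_{(p)}$. This algebra is flat over $A$, hence admissible, and it is separable at all the primes other than $p$.

If $r\geq2$, then $p^2\leq m$. So $B'_\lambda$ is also separable at $p$, since it has the same maps $\theta_M$ as $B_\lambda$. Let $x$ be the class of $\delta$ in $M=\Ider_k(A;q-1)/\Ider_k(A;q)$. By Theorem \ref{th:main}, $1\otimes x=0$ in $B'_\lambda\otimes M$.

If $r=1$, let $x=o_p(E)$ and $M=T(A)$. The algebra $B'_\lambda$ is $(p-1)$-separable, so it satisfies $(S_{p-1})$. Let $\phi'$ be the truncation to length $p-1$ of a $p$-integral of $\delta$ with values in $B'_\lambda$. Then $\psi=\phi'*E^{-1}(t)$ has order $\geq2$, and $o_p(\psi)$ is the image of $-x$. Since $O_1=0$, Lemma \ref{lem:dec} gives $o_p(\psi)=0$. So again $1\otimes x=0$ in $B'_\lambda\otimes M$.

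In both cases $px=0$, and $1\otimes x\in B_\lambda\otimes M$ is killed by an integer prime to $p$. Hence it is zero for every $\lambda$. Thus $x=0$, and $\delta$ is $q$-integrable.
\end{pf}

For $A$ finitely presented and the cover formed by its local rings, this is \cite[Theorem (2.3.6)]{Nar}.

\begin{stat}{Corollary}
Assume that $A$ satisfies {\rm(F)}, and let $B$ be a smooth $A$-algebra and $m\geq1$ an integer. A derivation $\eta\in\Der_k(B)$ is $m$-integrable if and only if $\eta\circ\iota\in B\cdot\Ider_k(A;m)$. If $B$ is \'etale over $A$, then $\Ider_k(B;m)=B\otimes\Ider_k(A;m)$.
\end{stat}

\begin{pf}
By Theorem \ref{th:main}, the condition says that $\eta\circ\iota$ has an $m$-integral $\phi$. This is certainly so if $\eta$ is $m$-integrable. Conversely, view $B_m$ and $B_1$ as $A$-algebras through $\phi$. Then $b\mapsto b+\eta(b)t$ is an $A$-algebra map $B\to B_1$, and it lifts to $B_m$ by smoothness. In the \'etale case $\Der_k(B)=\Der_k(A,B)$.
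\end{pf}

Thus the quasi-coherent sheaf of \cite[(2.3.7)]{Nar}, attached to a locally finitely presented morphism $X\to S$, is compatible with \'etale pull-back. The next corollary answers \cite[Question (3.6.7)]{Nar} for the rings satisfying (F); section \ref{ex:flat} shows that a hypothesis on the formal fibres is needed.

\begin{stat}{Corollary}\label{cor:compl}
Let $(A,\mathfrak m)$ be a noetherian local $k$-algebra satisfying {\rm(F)}, whose formal fibres of positive characteristic are geometrically reduced (for instance, $A$ excellent). For every integer $m\geq1$,
$$\Ider_k(\widehat A;m)=\widehat A\otimes\Ider_k(A;m),$$
and $\delta\in\Der_k(A)$ is $m$-integrable if and only if $\widehat\delta\in\Der_k(\widehat A)$ is.
\end{stat}

\begin{pf}
By the Leibniz rule, the $i$-th component of a Hasse--Schmidt derivation lowers the $\mathfrak m$-adic order by at most $i$, so it is continuous. Hence $\HS_k(\widehat A;m)=\HS_k(A,\widehat A;m)$. Now apply Lemma \ref{lem:sep}, 3) and Theorems \ref{th:main} and \ref{th:descent}.
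\end{pf}

Let us say that {\em $m$-integrability descends along} $k\to k'$ if, for every finitely presented $k$-algebra $A$, a derivation $\delta\in\Der_k(A)$ is $m$-integrable whenever $1\otimes\delta\in\Ider_{k'}(k'\otimes_kA;m)$. Over a field we can say exactly when this happens.

\begin{stat}{Theorem}\label{th:field}
Let $k$ be a field of characteristic $p$ and $k'$ a $k$-algebra.
\begin{enumerate}
\item[1)] If $k'$ is a field and $m\geq1$ is an integer, $m$-integrability descends along $k\to k'$ if and only if $m<p^2$ or $k'$ is separable over $k$.
\item[2)] In general, $m$-integrability descends along $k\to k'$ for all integers $m\geq1$ if and only if $k'$ has a prime ideal whose residue field is separable over $k$.
\end{enumerate}
\end{stat}

\begin{pf}
Both conditions are sufficient by Theorem \ref{th:descent}; in 2) one first extends scalars from $k'$ to the residue field. We prove that they are necessary.

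1) Suppose that $k'$ is not separable. By Mac Lane's criterion there are $c_0,\dots,c_r\in k$, linearly independent over $k^p$, such that $c_0=\sum_{j\geq1}c_jb_j^p$ with $b_j\in k'$. Let
$$A=k[z,y_1,\dots,y_r]\Big/\Big(c_0z^{p^2}-\sum_{j\geq1}c_jy_j^p\Big).$$
Over $k'$, the derivation $\partial_z$ has the integral $z\mapsto z+t$, $y_j\mapsto y_j+b_jt^p$. A $p^2$-integral over $k$, evaluated at the origin, would give $c_0\in\sum_{j\geq1}c_jk^p$ in degree $p^2$, which is impossible.

2) By a {\em system} we mean the following data: finitely many variables $x_j$, whose weights $w_j$ are powers of $p$; a distinguished variable $x_0$ of weight $1$; and finitely many weighted homogeneous equations $\sum_jc_jx_j^{e_j}=0$, where $c_j\in k$ and the $e_j$ are powers of $p$. (The power $p^0$ is allowed.) Call a system {\em rigid} if $x_0=0$ in all its solutions over $k$. Let $\mathfrak n\subset k'$ be the set of the values of $x_0$ in the solutions over $k'$ of all rigid systems.

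The set $\mathfrak n$ is an ideal. It is stable under multiplication by $\lambda\in k'$, because a solution $(b_j)$ gives the solution $(\lambda^{w_j}b_j)$. It is stable under sums, because we can juxtapose two rigid systems and add a new distinguished variable with the equation $x_0=x'_0+x''_0$.

Suppose that $\sum c_ib_i^p\in\mathfrak n$, where $b_i\in k'$ and the $c_i\in k$ are linearly independent over $k^p$. Take a rigid system for this element, multiply its weights by $p$, and add variables $y_i$ of weight $1$ with the equation $x_0=\sum c_iy_i^p$. The new system is rigid when any $y_i$ is distinguished, so $b_i\in\mathfrak n$ for all $i$. This shows that $(k'/\mathfrak n)\otimes_kk^{1/p}$ is reduced. If $\mathfrak n\neq k'$, the localization of $k'/\mathfrak n$ at a minimal prime is therefore a separable field extension of $k$, as required.

It remains to see that descent fails if $1\in\mathfrak n$. Take a rigid system with a solution $(b_j)$ over $k'$ such that $b_0=1$. Multiply its weights by $p$, and call the new weights $w_j$. Add a variable $z$ of weight $1$ and the equation $x_0=z^p$, and let $A$ be the $k$-algebra defined by all these equations. Over $k'$, the derivation $\partial_z$ of $A$ has the integral $z\mapsto z+t$, $x_j\mapsto x_j+b_jt^{w_j}$. Let $m$ exceed the weights and the weighted degrees of the equations, and suppose that $\partial_z$ has an $m$-integral over $k$. Evaluate it at the origin, and let $v_j$ be the coefficient of $t^{w_j}$ in the image of $x_j$. Since the equations are additive and homogeneous, $(v_j)$ is a solution of the system over $k$, and $v_0=1$. This contradicts rigidity.
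\end{pf}

\subsection{Integrals of infinite length}

The limit argument in the next proof is the one used by Miyamoto \cite{Miy2} over algebraically closed fields.

\begin{stat}{Corollary}\label{cor:infty}
Assume that there is an integer $q\geq 1$ with $\Ider_k(A;n)=\Ider_k(A;q)$ for all integers $n\geq q$. Then
$$B\otimes\Ider_k(A;\infty)=\Ider_k(A,B;\infty)$$
for every admissible $q$-separable $A$-algebra $B$. If moreover $A$ satisfies {\rm(F)}, then $\infty$-integrability can be tested on any flat cover which is separable at the primes $p$ with $p^2\leq q$.
\end{stat}

\begin{pf}
By Proposition \ref{prop:O}, $O_n=O'_n$ for $n>q$. By induction, $O_n$ is the sum of the $O_d$ with $d\mid n$ and $d\leq q$. So, for $n>q$, any element of $\HS_k(A;n-1)$ extends to length $n$ after some operations $*F^d(t^{n/d})$ with $d\leq q$. These do not change the components of index less than $n/q$. Starting from a $q$-integral of a derivation, we obtain a sequence of integrals in which each component is eventually constant. Thus $\Ider_k(A;q)=\Ider_k(A;\infty)$. The assertions now follow from (\ref{eq:easy}) and from Theorems \ref{th:main} and \ref{th:descent} with $m=q$.
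\end{pf}

By \cite[Theorem 1.1 and the comment following it]{Miy2}, such a $q$ exists when $A$ is essentially of finite type over a perfect field of positive characteristic.

\section{Examples and questions}

\subsection{Inseparable covers and completions}\label{ex:flat}

Flat descent fails even when the base field is algebraically closed. Let $k$ be any field of characteristic $2$ and $A=k[x,y]/(x^2+y^3)$. The derivation $y\partial_x$ is not $4$-integrable \cite[\S3.1]{Nar}. However, with values in the free $A$-algebra $B=A[z]/(z^2-y)$ it has the $\infty$-integral
$$x\mapsto x+yt+zt^2+t^3,\qquad y\mapsto y+t^2.$$

For completions we use F.~K.~Schmidt's non-excellent discrete valuation ring. Let $g\in\FF_p[[s]]$ be transcendental over $\FF_p(s)$, put $a=g^p$, and let $k=\FF_p(s,a)\cap\FF_p[[s]]$. Then $\widehat k=\FF_p[[s]]$ and $a\notin k^p$. Let $A$ be the localization of $k[y,z]/(y^p-az^{p^2})$ at $(s,y,z)$. On $\widehat A$, the derivation $\partial_z$ has the $\infty$-integral $z\mapsto z+t$, $y\mapsto y+gt^p$. On $A$ it is not $p^2$-integrable, since evaluation at $y=z=0$ would give $a\in k^p$. So the hypothesis on the formal fibres cannot be removed from Corollary \ref{cor:compl}.

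\subsection{A locally integrable derivation which is not integrable}

\begin{stat}{Proposition}
For each prime $p$ there are an $\FF_p[s]$-algebra $k$, a $k$-algebra $A$ which is free of rank $p$, and $\delta\in\Der_k(A)$, such that $\delta$ is $\infty$-integrable on $A[1/s]$ and on $A[1/(1-s)]$, but not on $A$.
\end{stat}

\begin{pf}
Put $\Lambda=\FF_p[s]$. Let $k$ be the $\Lambda$-algebra with generators $a,c,v_j,w_j$ $(j\geq1)$ and relations
\begin{gather*}
ac=0,\qquad av_1-c^p=0,\qquad aw_1-c^p=0,\\
s^{jp^j}(av_{j+1}-v_j^p)=0,\qquad(1-s)^{jp^j}(aw_{j+1}-w_j^p)=0\qquad(j\geq1).
\end{gather*}
Let $A=k[x]/(x^p-ax)$ and $\delta=c\,\partial_x$. On $A[1/s]$ an integral of $\delta$ is $x\mapsto x+ct+\sum_jv_jt^{p^j}$. On $A[1/(1-s)]$ the same formula works with the $w_j$.

Suppose that $\delta$ has an $\infty$-integral on $A$. Evaluating at the origin, we get $u=ct+\cdots\in k[[t]]$ with $u^p=au$. The coefficients $u_j$ of $t^{p^j}$ in $u$ satisfy
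\begin{equation}\label{eq:u}
au_1=c^p,\qquad au_{j+1}=u_j^p\quad(j\geq1).
\end{equation}
The ring $k$ is bigraded, with $\Lambda$ in degree $(0,0)$ and
$$\deg a=(p-1,0),\qquad\deg c=(1,1),\qquad\deg v_j=\deg w_j=(1,p^j).$$
Since the $p$-th power map is additive, (\ref{eq:u}) still holds if each $u_j$ is replaced by its component of degree $(1,p^j)$. So we may assume that $u_j=\lambda_jv_j+\mu_jw_j$, with $\lambda_j,\mu_j\in\Lambda$.

All the defining relations have first degree $p$. Hence a bihomogeneous polynomial of first degree $p$ which vanishes in $k$ is a $\Lambda$-linear combination of the defining relations of its own bidegree. Comparing coefficients in (\ref{eq:u}), we find
$$\lambda_1+\mu_1=1,\qquad\lambda_{j+1}=\lambda_j^p\in s^{jp^j}\Lambda,\qquad\mu_{j+1}=\mu_j^p\in(1-s)^{jp^j}\Lambda.$$
Thus $s^{jp^j}$ divides $\lambda_1^{p^j}$, and $s^j$ divides $\lambda_1$, for all $j$. So $\lambda_1=0$. In the same way $\mu_1=0$, a contradiction.
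\end{pf}

By Theorem \ref{th:descent}, this $\delta$ is $m$-integrable for every integer $m$. So the equality $\Ider_k(A;\infty)=\bigcap_m\Ider_k(A;m)$, which is the subject of \cite[Question (3.6.1)]{Nar}, can fail for a finite free algebra.

\subsection{A finitely generated algebra}

Finite presentation cannot be weakened to finite generation in Theorem \ref{th:descent}, even for a Zariski cover. Let again $\Lambda=\FF_p[s]$, and let $k$ be the trivial square-zero extension
$$k=\Lambda\oplus\bigoplus_{n\geq1}\big(\Lambda/(s^n)\big)e_n\oplus\bigoplus_{n\geq1}\big(\Lambda/((1-s)^n)\big)e'_n.$$
Put $A=k[x,y]/\big(e_ny,\ e'_n(y-x^p)\ :\ n\geq1\big)$ and $\delta=\partial_x$. On $A[1/s]$ the $e_n$ vanish, and $\delta$ has the $\infty$-integral $x\mapsto x+t$, $y\mapsto y+t^p$. On $A[1/(1-s)]$ the $e'_n$ vanish, and it has the $\infty$-integral $x\mapsto x+t$, $y\mapsto y$.

A $p$-integral on $A$, evaluated at the origin, would give in degree $p$ an element $v\in k$ with $e_nv=0$ and $e'_n(v-1)=0$ for all $n$. The component of $v$ in $\Lambda$ would then be both $0$ and $1$. So $\delta$ is not $p$-integrable.

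\subsection{Some questions}

\para {\sc Question.} Theorem \ref{th:iff} characterizes base change over every ring, but Theorem \ref{th:field} characterizes descent only over a field. Over a general ring $k$ we only have the sufficient condition of Theorem \ref{th:descent}. Along exactly which maps $k\to k'$ does $m$-integrability descend?

\para {\sc Question.} Let $A$ be finitely presented and let $B$ be a flat $A$-algebra which is not $m$-separable. By section \ref{ex:flat}, the set $\Ider_k(A,B;m)$ may be larger than $B\cdot\Ider_k(A;m)$. Is it always a $B$-module?

\end{document}
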